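# A limit law for the number of maximal cliques in Euclidean and hyperbolic random geometric graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M(G)$ be the number of maximal cliques of a graph $G$, with $M=1$ if $G$ has no vertices. We study two models.

* **Euclidean.** $G_d(n,r)$ has $n$ independent uniform vertices in $[0,1]^d$, adjacent when their distance is at most $r$.
* **Hyperbolic.** Fix $\gamma\in(2,3)$ and $C_0\in\mathbb R$, and put $\alpha=(\gamma-1)/2$ and $R=2\log n+C_0$. The graph $G_{\rm hyp}(n)$ has $n$ independent vertices in the hyperbolic plane, with uniform angle and radial density $\alpha\sinh(\alpha\varrho)/(\cosh \alpha R-1)$ on $[0,R]$. Vertices are adjacent when their distance is at most $R$.

**Previous results.** The best bounds I know of are due to Yamaji [11]. For fixed $r<1$ and every $\varepsilon>0$, with high probability (w.h.p.),
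$$cn^{1/3}\le\log M(G_2(n,r))\le n^{1/3+\varepsilon},\qquad cn^{(3-\gamma)/6}\le\log M(G_{\rm hyp}(n))\le n^{(3-\gamma)/6+\varepsilon}.$$
Higher dimensions were left open there. Bläsius, Katzmann and Stegehuis [3] proved lower bounds for related scale-free models.

**New results.** We remove the $\varepsilon$ in both models and prove that the normalized logarithm converges to a constant. In the Euclidean model we do this in every dimension, and $r$ may tend to zero.

**Theorem A.** For each $d\ge2$ there is $\kappa_d\in(0,\infty)$ with the following property. Put $\beta=\frac{d-1}{d+1}$. If $\limsup r_n<1$ and $(nr_n^d)^\beta/\log n\to\infty$, then
$$\frac{\log M(G_d(n,r_n))}{(nr_n^d)^{\beta}}\longrightarrow\kappa_d\quad\text{in probability.}$$
Moreover, if $d\ge3$ and $\varepsilon>0$, then w.h.p. all but a fraction $\exp(-\Omega((nr_n^d)^\beta))$ of the maximal cliques are contained in a ball of radius $(\frac12+\varepsilon)r_n$.

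In particular, $M(G_2(n,r))=\exp\big((\kappa_2+o(1))r^{2/3}n^{1/3}\big)$ w.h.p.

**Theorem B.** For each $\gamma\in(2,3)$ there is $\kappa'_\gamma\in(0,\infty)$ such that
$$\frac{\log M(G_{\rm hyp}(n))}{n^{(3-\gamma)/6}}\longrightarrow \kappa'_\gamma\, e^{-(\gamma-1)C_0/12}\quad\text{in probability.}$$

Both constants are given below by variational formulas. We do not evaluate them in closed form.

**Method.** Near a pair of points at almost the threshold distance, both graphs look like one local model of random points and hyperplanes (Section 3). Every Euclidean clique lies in a body of constant width. We show that the entropy of the maximal cliques near such a body is at most a constant times its surface area, with equality for the ball. In the hyperbolic model, Radon curves replace bodies of constant width.

Our lower bounds develop Yamaji's construction with antipodal regions. The upper bounds use Bárány's estimate for points in convex position [1, 2], which by itself gives the right order in the Euclidean model but not the limit.

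Throughout, $m=d-1$, so $\beta=m/(m+2)$. The letters $c,C$ denote positive constants that may change from line to line. $G[S]$ is the subgraph induced by the vertices lying in $S$.

## 2. Tools

The *trace* of a clique $K$ on $A$ is $K\cap A$. Let $N(A)$ be the number of distinct traces of maximal cliques on $A$.

**Lemma 1.**

(a) $M(G-v)\le M(G)\le2M(G-v)$. Hence changing one adjacency changes $\log M$ by at most $\log2$.

(b) If the vertex set is split into two parts with all edges between them present, then $M$ is the product of its values on the parts. In particular, deleting vertices adjacent to all others does not change $M$.

(c) The trace of a maximal clique on $A$ is determined by its trace on the set $A'$ of vertices having a non-neighbour in $A$. Also $N(A)\le M(G[A\cup A'])$.

*Proof.* Every maximal clique of an induced subgraph is the trace of a maximal clique of $G$, so $M$ is monotone. Maximal cliques avoiding $v$ are maximal in $G-v$, and those containing $v$ correspond to maximal cliques of its neighbourhood. This gives (a), and (b) is immediate.

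For (c), a vertex belongs to a maximal clique $K$ if and only if none of its non-neighbours does. In particular, every maximal clique of $G[A\cup A']$ extending $K\cap(A\cup A')$ has trace $K\cap A$ on $A$. ∎

**Lemma 2.** Let $G$ have independent random vertices $X_1,\dots,X_n$, with adjacency determined by their positions. Let $S$ be a union of $\chi$ sets of pairwise adjacent positions, and let $Z=\log_2M(G[S])$. Then
$$\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp\Big(-\frac{t^2}{4\chi(\mathbb EZ+t)}\Big).$$

*Proof.* Let $Z_v$ be the value of $Z$ after deleting the vertex $v$. By the concentration inequality for self-bounding functions [9, 4], the stated bound holds provided that $0\le Z-Z_v\le1$ and $\sum_v(Z-Z_v)\le2\chi Z$. The first condition is Lemma 1(a).

Call a vertex $v$ of a maximal clique $K$ of $G[S]$ *essential* if $K\setminus\{v\}$ is not maximal in $G[S]-v$. There is then a vertex $u_v\notin K$ whose only non-neighbour in $K$ is $v$. If $K$ has $k$ essential vertices, at least $k/\chi$ of the $u_v$ are pairwise adjacent. With their partners $v$, they induce the complement of a matching. Thus $M(G[S])\ge2^{k/\chi}$, that is, $k\le\chi Z$.

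Let $p_v$ be the fraction of maximal cliques in which $v$ is essential, so that $\sum p_v\le\chi Z$. The map $K\mapsto K\setminus\{v\}$ is injective on maximal cliques. Hence $Z-Z_v\le\min\{1,-\log_2(1-p_v)\}\le2p_v$. ∎

We compute expectations after *Poissonization*, that is, after replacing $n$ by a Poisson variable of mean $n$. For identically distributed vertices, Lemma 1(a) and the natural coupling give
$$\big|\mathbb E\log M(G[S])-\mathbb E\log M(G^{\rm Po}[S])\big|\le\sqrt n\;\mathbb P(X_1\in S).\tag{1}$$

**Lemma 3.** Let $X$ be a Poisson process of intensity at most $\Lambda$ in a parallelepiped of volume $V$ in $\mathbb R^d$. Let $T$ be the number of subsets of $X$ cut out by convex sets. Then $\mathbb E\log T\le C_d(\Lambda V)^\beta$.

*Proof.* We may assume the intensity equals $\Lambda$. Each such subset is determined by the vertices of its convex hull. By [1] (see [2, Theorem 2.1]), $k$ uniform points of a convex body are in convex position with probability at most $(Ck^{-2/m})^k$. Put $\mu=\Lambda V$. Since $1/\beta=1+2/m$ and $k!\le k^k$,
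$$\mathbb ET\le\sum_{k\ge0}\frac{(C\mu)^k}{(k!)^{1/\beta}}\le\Big(\sum_{k\ge0}\frac{(C\mu)^{\beta k}}{k!}\Big)^{1/\beta}=e^{(C\mu)^\beta/\beta}.$$
Apply Jensen's inequality. ∎

## 3. The local model

Take two disjoint copies of $\mathbb R^m\times\mathbb R$, called *upper* and *lower*, carrying independent Poisson processes of intensities $a$ and $b$. In the *Legendre graph*, each copy is a clique, and an upper point $(x,s)$ is adjacent to a lower point $(y,t)$ if and only if
$$s+t\ge x\cdot y.$$

Suppose that $B$ is symmetric positive definite and $s_0+t_0=x_0\cdot y_0$. The change of variables
$$\begin{aligned}x'&=B(x-x_0),& s'&=s-s_0-y_0\cdot(x-x_0),\\ y'&=B^{-1}(y-y_0),& t'&=t-t_0-x_0\cdot(y-y_0)\end{aligned}\tag{2}$$
preserves $s+t-x\cdot y$. It changes the intensities to $(a/\det B,\ b\det B)$.

The *window* $\mathcal W(D,H)$ consists of the points $(x,s)$ of both copies with $x\in D$ and $\big|s-|x|^2/2\big|\le H$. Let $\Phi_{a,b}(D,H)$ be $\mathbb E\log M$ for the graph induced on it.

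If $s=|x|^2/2+u$ and $t=|y|^2/2+v$, adjacency reads $u+v+|x-y|^2/2\ge0$. Thus $\Phi$ is invariant under isometries of $D$, and points of a window with $|x-y|\ge2\sqrt H$ are adjacent. Define
$$F(a,b)=\sup\frac{\Phi_{a,b}(D,H)}{|T|},\qquad f=F(1,1).\tag{3}$$
The supremum is over $H>0$, parallelepipeds $T\subset\mathbb R^m$, and Borel sets $D$ whose open $\sqrt H$-neighbourhood lies in $T$.

**Lemma 4.**

(a) $0<F(a,b)=F(b,a)<\infty$ and $F(\Lambda a,\Lambda b)=\Lambda^\beta F(a,b)$.

(b) For every $\varepsilon>0$ there is $H$ such that $\Phi_{a,b}(D,H)\ge(F(a,b)-\varepsilon)|D|$ for all sufficiently large cubes $D$. For every fixed cube $D$ and $H>0$,
$$\liminf_{\Lambda\to\infty}\Lambda^{-\beta}\Phi_{\Lambda a,\Lambda b}(D,H)\ge F(a,b)|D|.$$

(c) $F(a,1/a)\le\frac f2(a+1/a)$.

*Proof.* Take $(H,T,D)$ as in (3) and tile $\mathbb R^m$ by translates of $T$. The windows over the corresponding translates of $D$ are completely joined to each other. By Lemma 1,
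$$\liminf_{L\to\infty}L^{-m}\Phi_{a,b}([0,L]^m,H)\ge\Phi_{a,b}(D,H)/|T|.\tag{4}$$

A maximal clique is determined by its upper part, which is cut out by an intersection of half-spaces. So Lemma 3 gives $\Phi_{a,b}([0,L]^m,H)\le C\big(aL^m(mL^2+2H)\big)^\beta$, and (4) yields $F(a,b)\le Ca^\beta$. Positivity holds because a window over a cube contains a non-edge with positive probability. Symmetry is clear.

The scaling $(x,s)\mapsto(kx,k^2s)$ with $k=\Lambda^{1/(m+2)}$ gives $\Phi_{\Lambda a,\Lambda b}(D,H)=\Phi_{a,b}(kD,k^2H)$. This completes (a). Part (b) follows from (4), this scaling, and monotonicity in $H$.

For (c) we use a laminate, as in the calculus of variations. Take $H$ from (b) for the intensities $(a,1/a)$, and let $L$ be large. Divide $\mathbb R$ into intervals of alternating lengths $aL$ and $L/a$. Let $\psi\in C^1(\mathbb R)$ have $\psi''=a^{-2}$ on the former and $\psi''=a^2$ on the latter. The mean of $\psi''$ is $1$, so we can choose $\psi$ with $\psi(x)-x^2/2$ periodic. Put
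$$\varphi(x)=\psi(x_1)+\tfrac12\textstyle\sum_{i\ge2}x_i^2.$$
A *cell* is a product of one of the intervals and a cube of the grid $L\mathbb Z^{m-1}$.

Start with intensities $(1,1)$. For a cell with centre $x_0$, apply (2) with $s_0=\varphi(x_0)$, $y_0=\nabla\varphi(x_0)$ and $B^2=\nabla^2\varphi(x_0)$. The cell becomes a cube of side $L$, and the intensities become $(a,1/a)$ or $(1/a,a)$. In these coordinates take the window of height $H$ over the concentric cube of side $L-4\sqrt H$.

In the original coordinates, the points of this window have the form
$$(x,\ \varphi(x)+u)\qquad\text{and}\qquad\big(\nabla\varphi(\tilde x),\ \tilde x\cdot\nabla\varphi(\tilde x)-\varphi(\tilde x)+v\big),$$
with $x,\tilde x$ in the cell and $|u|,|v|\le H$. For two such points, from the same or different cells,
$$s+t-x\cdot y=u+v+\big[\varphi(x)-\varphi(\tilde x)-\nabla\varphi(\tilde x)\cdot(x-\tilde x)\big].$$
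The bracket is a sum of nonnegative terms, one for each coordinate. If the cells differ, a coordinate in which they differ contributes at least $(2\sqrt H)^2/2=2H$. So the windows of different cells, which are disjoint, are completely joined.

By periodicity, the windows of the cells inside $[0,L']^m$ all lie in $\mathcal W([-H',L'+H']^m,H')$ for some $H'$ independent of $L'$. Letting $L'\to\infty$ in (3) gives
$$f\ge\frac{2}{(a+1/a)L^m}\,\big(F(a,1/a)-\varepsilon\big)(L-4\sqrt H)^m.$$
Let $L\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem A

Rescale so that the connection distance is $1$. The intensity is then $\lambda=nr^d$. Let $\mathcal G$ be the graph with connection distance $1$ on a Poisson process of intensity $\lambda$ in all of $\mathbb R^d$. Let $S_0$ be the surface area of a ball of diameter $1$. We prove the theorem with
$$\kappa_d=fS_0/2.$$

### 4.1. Bodies of constant width

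We use the following standard facts [8, 10].

* Every set of diameter at most $1$ lies in a convex body $W$ of constant width $1$.
* The support function $h$ of such a body satisfies $h(v)+h(-v)=|v|$ and is $C^1$ away from $0$. For a unit vector $\omega$, the boundary point with outer normal $\omega$ is $\nabla h(\omega)$, and $\nabla h(\omega)-\nabla h(-\omega)=\omega$.
* The surface area measure $S_W(\Omega)=\mathcal H^m(\nabla h(\Omega))$ is a measure on the unit sphere. Its total mass is the surface area $S(W)$.

Cauchy's projection formula and the isodiametric inequality in $\mathbb R^m$ give
$$S(W)\le S_0.\tag{5}$$

For $p\in W$, expanding $|p-\nabla h(-\omega)|^2\le1$ gives $|p-\nabla h(\omega)|^2\le2(h(\omega)-p\cdot\omega)$. Adding two instances of this shows that $\nabla h$ is $1$-Lipschitz on the sphere. Let $W_\delta$ be the closed $\delta$-neighbourhood of $W$, where $\delta\le1/4$. The same inequality gives
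$$p\in W_\delta,\quad p\cdot\omega\ge h(\omega)-2\delta\quad\Longrightarrow\quad|p-\nabla h(\omega)|\le3\sqrt\delta.\tag{6}$$

Define the caps $\Gamma(\omega)=\{p\in W_\delta:p\cdot\omega\ge h(\omega)-\delta\}$, and let $\Sigma$ be their union. It lies within distance $\delta$ of $\partial W$, so its volume is $O(\delta)$. Since $h(\omega)+h(-\omega)=1$,
$$p,q\in W_\delta,\quad|p-q|>1\quad\Longrightarrow\quad p\in\Gamma(\omega),\ q\in\Gamma(-\omega)\ \text{ for }\omega=\tfrac{p-q}{|p-q|}.\tag{7}$$
By Lemma 1(b), the graphs induced on $W_\delta$ and on $\Sigma$ have the same $M$.

### 4.2. Local coordinates

Fix a small $\ell>0$ and a rotation $U$, and put $\xi=Ue_d$. Give points $p$ near $\nabla h(\xi)$ upper coordinates $(x,s)$, and points $q$ near $\nabla h(-\xi)$ lower coordinates $(y,t)$, by
$$p=\nabla h(\xi)+U\big(\ell x,\,-\ell^2(s+\tfrac12|x|^2)\big),\qquad q=\nabla h(-\xi)-U\big(\ell y,\,-\ell^2(t+\tfrac12|y|^2)\big).\tag{8}$$
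Both intensities become $\Lambda=\lambda\ell^{m+2}$. Note that $\Lambda^\beta=\lambda^\beta\ell^m$. On bounded coordinate regions,
$$|p-q|^2=1-2\ell^2(s+t-x\cdot y)+O(\ell^4).$$
If $\Lambda$ is bounded, the expected number of pairs on which $\mathcal G$ and the Legendre graph disagree is therefore $O(\ell^2)$. By Lemma 1(a):

$(*)$ *If $\Lambda$ and the coordinate region stay bounded as $\ell\to0$, the values of $\mathbb E\log M$ for the two graphs on that region differ by $O(\ell^2)$.*

### 4.3. The lower bound

Let $W$ be the ball of diameter $1$ about the centre of the cube, which we take as the origin. Put $\ell=\lambda^{-1/(m+2)}$, so that $\Lambda=1$. By Lemma 4(b), choose $H$ and $D=[-L/2,L/2]^m$ with
$$\Phi_{1,1}(D,H)\ge(f-\varepsilon)(L+4\sqrt H)^m.$$

Under (8), the two halves of $\mathcal W(D,H)$ become sets $A_U$ and $-A_U$. Their points satisfy $|p|^2\le\frac14+\ell^2H+O(\ell^4)$. By the parallelogram law, two such points $p,q$, for any rotations, are adjacent whenever $|p+q|\ge3\ell\sqrt H$.

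The set $A_U$ lies within $O(\ell^2)$ of an $m$-cube of side $\ell L$ tangent to $\partial W$. Cover all but a small part of an open hemisphere by finitely many disjoint, compact, nearly flat patches, and put a grid of mesh $\ell(L+4\sqrt H)$ on each. This gives at least
$$(1-\varepsilon)\frac{S_0/2}{\ell^m(L+4\sqrt H)^m}$$
rotations $U_i$ such that all the sets $\pm A_{U_i}$ are at mutual distance at least $3\ell\sqrt H$.

The regions $A_{U_i}\cup-A_{U_i}$ are then completely joined to each other. They lie in the cube because $\limsup r_n<1$. By Lemma 1(b), $(*)$ and (1), the expectation of $\log M$ on their union is at least $\big((1-\varepsilon)(f-\varepsilon)S_0/2-o(1)\big)\lambda^\beta$. Lemma 2 and monotonicity give the lower bound in Theorem A.

### 4.4. The upper bound for one body

**Proposition 5.** Fix $H_0>0$ and put $\delta=H_0\lambda^{-2/(m+2)}$. Uniformly over bodies $W$ of constant width $1$, as $\lambda\to\infty$,
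$$\mathbb E\log M(\mathcal G[\Sigma])\le\big(\tfrac12fS(W)+o(1)\big)\lambda^\beta.$$

*Proof.* Fix a small $\tau>0$, then $\theta>0$ sufficiently small in terms of $\tau$, and then a sufficiently large integer $J$. We will choose
$$\ell\in\{2^j\sqrt\delta/\theta:\ 0\le j<J\}.$$
Thus $\sqrt\delta\le\theta\ell$, $\ell\to0$, and $\Lambda$ takes one of $J$ fixed values. Unmarked constants depend only on $d$. We write $\operatorname{Av}$ for the average over a Haar-distributed rotation $U$.

Let $Q=[-1,1]^m$. For $z\in2Q$ put
$$\omega(z)=\frac{U(\ell z,1)}{\sqrt{1+\ell^2|z|^2}},\qquad g(z)=\ell^{-2}\big[h(U(\ell z,1))-\nabla h(\xi)\cdot U(\ell z,1)\big].$$
Then $\ell\nabla g(z)$ consists of the first $m$ coordinates of $U^{-1}\big(\nabla h(\omega(z))-\nabla h(\xi)\big)$. Define $\tilde g$ in the same way from the body $-W$. Both functions are convex, and
$$g+\tilde g=\ell^{-2}\big(\sqrt{1+\ell^2|z|^2}-1\big).$$
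The right side has Hessian at most $\mathrm{Id}$ and equals $|z|^2/2+O(\ell^2)$ in $C^1(2Q)$.

Hence $g$ belongs to the class $\mathcal C$ of functions on $2Q$ for which $g(0)=0$, $\nabla g(0)=0$, $\nabla g$ is $1$-Lipschitz, and both $g$ and $|z|^2/2-g$ are convex. This class is compact in $C^1(2Q)$.

Call $U$ *good* if there is a symmetric matrix $0\le\rho\le\mathrm{Id}$ such that, on $2Q$,
$$|g(z)-z\cdot\rho z/2|\le\theta,\qquad|\nabla g(z)-\rho z|\le\theta.$$
The same bounds then hold for $\tilde g$ and $\mathrm{Id}-\rho$, with $2\theta$ in place of $\theta$.

**Step 1: for some choice of $\ell$, at most a fraction $\tau$ of rotations are not good.** This is an instance of quantitative differentiation (compare [7]). Put
$$\operatorname{def}(g)=\iint_{2Q\times2Q}\big|\nabla g(z)+\nabla g(z')-2\nabla g(\tfrac{z+z'}2)\big|^2\,dz\,dz'.$$
This functional is continuous on $\mathcal C$ and vanishes only on the forms $z\cdot\rho z/2$ with $0\le\rho\le\mathrm{Id}$. By compactness there is $c(\theta)>0$ such that $U$ is good whenever $\operatorname{def}(g)<c(\theta)$.

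Let $\mathcal E(a)\in[0,1]$ be the mean of $a^{-2}|\nabla h(\omega)-\nabla h(\omega')|^2$ over pairs at spherical distance $a$. Consider triples $\omega_-,\omega_0,\omega_+$ on a great circle with consecutive spacing $a$. By the parallelogram law, the mean of $|\nabla h(\omega_-)+\nabla h(\omega_+)-2\nabla h(\omega_0)|^2$ over such triples is $4a^2(\mathcal E(a)-\mathcal E(2a))$.

The points $\omega(z),\omega(\frac{z+z'}2),\omega(z')$ lie on a great circle with spacings $\ell|z-z'|/2+O(\ell^3)$. Therefore
$$\operatorname{Av}\operatorname{def}(g)\le\iint|z-z'|^2\Big(\mathcal E\big(\tfrac\ell2|z-z'|\big)-\mathcal E\big(\ell|z-z'|\big)\Big)dz\,dz'+O(\ell^2).$$
The sum over the $J$ values of $\ell$ telescopes and is at most $C+o(1)$. So some $\ell$ has $\operatorname{Av}\operatorname{def}(g)\le C/J$, and Markov's inequality proves the claim. Fix this $\ell$. It depends on $W$ but not on the random points.

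**Step 2: the caps in coordinates.** For $A\subset2Q$ let $V^\pm(A)=\bigcup_{z\in A}\Gamma(\pm\omega(z))$. Suppose $p\in\Gamma(\omega(z))$ has coordinates $(x,s)$. From (6) and $|p\cdot\omega(z)-h(\omega(z))|\le\delta$ we get
$$|x-\nabla g(z)|\le3\theta,\qquad\big|x\cdot z-s-\tfrac12|x|^2-g(z)\big|\le2\theta^2.$$
The same holds for the coordinates $(y,t)$ of a point of $\Gamma(-\omega(z))$, with $\tilde g$ in place of $g$. So the sets $V^\pm(2Q)$ always have coordinates bounded by $C$. If $U$ is good, then
$$x=\rho z+O(\theta),\qquad y=(\mathrm{Id}-\rho)z+O(\theta),\qquad s,\,t=\tfrac12z\cdot(\rho-\rho^2)z+O(\theta).\tag{9}$$

**Step 3: locality.** Suppose $U$ is good and $\rho\ge\tau\,\mathrm{Id}$. We claim that every non-neighbour in $\Sigma$ of a point of $V^+(Q)$ lies in $V^-((1+\tau)Q)$.

Let $p\in\Gamma(\omega)$, where $\omega=\omega(z)$ and $z\in Q$, and let $q$ be a non-neighbour. By (7), $p\in\Gamma(\omega')$ and $q\in\Gamma(-\omega')$ for some $\omega'$. By (6), $|\nabla h(\omega)-\nabla h(\omega')|\le6\sqrt\delta$. Since $W$ has diameter $1$, this gives $|\omega-\omega'|\le1+6\sqrt\delta$. So all convex combinations of $\omega$ and $\omega'$ have norm at least $1/2$.

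The function $v\mapsto h(v)-p\cdot v$ is convex and homogeneous, so it is at most $2\delta$ along the shorter arc from $\omega$ to $\omega'$. By (6), $\nabla h$ stays within $3\sqrt\delta$ of $p$ on this arc. If $\omega'\notin\omega((1+\tau)Q)$, the arc contains a point $\omega(z')$ with $z'$ on the boundary of $(1+\tau)Q$. Then
$$6\theta\ge|\nabla g(z')-\nabla g(z)|\ge\tau^2-2\theta,$$
which is false for small $\theta$. This proves the claim. If $\mathrm{Id}-\rho\ge\tau\,\mathrm{Id}$, the same argument applies with $V^+$ and $V^-$ exchanged.

**Step 4: counting traces.** Let $N_U$ be the number of traces of maximal cliques of $\mathcal G[\Sigma]$ on $V^+(Q)\cup V^-(Q)$. A maximal clique is cut out by a convex set, namely the intersection of the unit balls about its members. Also, $(x,s+|x|^2/2)$ and $(y,t+|y|^2/2)$ are affine coordinates on $\mathbb R^d$. So Lemma 3 applies to boxes in these coordinates.

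*Case 1: $U$ is not good.* Step 2 and Lemma 3 give $\mathbb E\log N_U\le C\Lambda^\beta$.

*Case 2: $U$ is good, and $\rho$ or $\mathrm{Id}-\rho$ has an eigenvalue below $\tau$.* If $\rho$ does, then by (9) the set $V^+(2Q)$ lies in a box of volume $C\tau$. The expected logarithm of the number of traces on it is then at most $C(\tau\Lambda)^\beta$. The same holds for $\mathrm{Id}-\rho$ and $V^-(2Q)$.

If both matrices have a small eigenvalue, add the two bounds. If only $\rho$ does, Step 3 and Lemma 1(c) show that the trace on $V^+(2Q)$ determines the trace on $V^-(Q)$. The remaining possibility is symmetric. In each case $\mathbb E\log N_U\le C(\tau\Lambda)^\beta$.

*Case 3: $U$ is good and $\tau\,\mathrm{Id}\le\rho\le(1-\tau)\mathrm{Id}$.* By Step 3 and Lemma 1(c), $N_U$ is at most the number of maximal cliques induced on $V^+((1+\tau)Q)\cup V^-((1+\tau)Q)$. Put
$$Y=(\rho-\rho^2)^{1/2},\qquad B=(\rho^{-1}-\mathrm{Id})^{1/2},$$
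and apply (2) with $x_0,y_0,s_0,t_0$ all zero. By (9), $x',y'=Yz+O_\tau(\theta)$ and $s',t'=|Yz|^2/2+O(\theta)$.

For small $\theta$ our set therefore lies in $\mathcal W((1+2\tau)YQ,\tau^4)$. Since $Y\ge\tau\,\mathrm{Id}$, we may take $T=(1+3\tau)YQ$ in (3). By $(*)$ and Lemma 4(a),(c),
$$\begin{aligned}\mathbb E\log N_U&\le\Lambda^\beta F(1/\det B,\det B)\,(1+3\tau)^m2^m\det Y+o(1)\\&\le(1+3\tau)^m\,\tfrac f2\,\lambda^\beta(2\ell)^m\big(\det\rho+\det(\mathrm{Id}-\rho)\big)+o(1).\end{aligned}$$

For $z_0\in(1-\tau)Q$, the map $z\mapsto z_0+z-\rho^{-1}\nabla g(z)$ sends $Q$ into itself, so it has a fixed point by Brouwer's theorem. Hence $\nabla g(Q)\supset(1-\tau)\rho Q$. Orthogonal projection does not increase area, so
$$(1-\tau)^m(2\ell)^m\det\rho\le S_W(\omega(Q)).$$
Likewise $(1-\tau)^m(2\ell)^m\det(\mathrm{Id}-\rho)\le S_W(-\omega(Q))$.

Combining the three cases, for every $U$,
$$\mathbb E\log N_U\le(1+C\tau)\tfrac f2\lambda^\beta\big[S_W(\omega(Q))+S_W(-\omega(Q))\big]+C\Lambda^\beta\big(\tau^\beta+\mathbf 1_{U\text{ not good}}\big)+o(1).\tag{10}$$

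**Step 5: averaging.** We use Shearer's inequality [6]: if a random subset $A$ of a finite set contains each element with probability at least $p$, then every family $\mathcal F$ of subsets satisfies
$$p\log|\mathcal F|\le\mathbb E\log|\{K\cap A:K\in\mathcal F\}|.$$

Let $\nu\asymp\ell^m$ be the normalized spherical measure of $\omega(Q)$. Each point of $\Sigma$ lies in some cap, so it lies in $V^+(Q)\cup V^-(Q)$ for at least a fraction $2\nu$ of the rotations. Hence $2\nu\log M(\mathcal G[\Sigma])\le\operatorname{Av}\log N_U$.

Since $\operatorname{Av}S_W(\pm\omega(Q))=\nu S(W)$, inequality (10) and Step 1 give
$$\mathbb E\log M(\mathcal G[\Sigma])\le\big(\tfrac12fS(W)+C\tau^\beta+o(1)\big)\lambda^\beta,$$
uniformly in $W$. As $\tau$ was arbitrary, the proposition follows. ∎

### 4.5. Summing over bodies

By Bronshtein's theorem [5], the convex bodies inside a fixed ball have a Hausdorff $\delta$-net of size $\exp(O(\delta^{-m/2}))$. Thus the bodies of constant width $1$ that meet the cube have a $\delta$-net $\mathcal N$, consisting of such bodies, with
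$$\log|\mathcal N|\le C\log n+CH_0^{-m/2}\lambda^\beta.$$
Every clique lies in $W_\delta$ for some $W\in\mathcal N$, so $M(G)\le\sum_{W\in\mathcal N}M(G[W_\delta])$.

Each $W_\delta$ is a union of $O(1)$ sets of diameter at most $1$, and the error in (1) for $\Sigma$ is $O(\lambda\delta/\sqrt n)=o(\lambda^\beta)$. Proposition 5 and Lemma 2 therefore give, for large $n$,
$$\mathbb P\Big(\log M(G[W_\delta])>\big(\tfrac12fS(W)+\varepsilon\big)\lambda^\beta\Big)\le2e^{-c_\varepsilon\lambda^\beta}.$$
Here $c_\varepsilon$ does not depend on $H_0$. Choose $H_0$ so large that $CH_0^{-m/2}<\min(\varepsilon,c_\varepsilon/2)$. Since $\log n=o(\lambda^\beta)$, a union bound and (5) give $\log M(G)\le(\kappa_d+3\varepsilon)\lambda^\beta$ w.h.p. This proves the limit.

Finally let $d\ge3$. Equality in (5) forces every hyperplane projection of $W$ to be a ball, so $h(v)-|v|/2$ is linear on every hyperplane through $0$. Any two vectors lie in such a hyperplane. Hence this function is linear and $W$ is a ball.

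By compactness modulo translations, the bodies of constant width $1$ with circumradius at least $\frac12+\varepsilon$ satisfy $S(W)\le S_0-c$ for some $c=c(\varepsilon)>0$. Repeat the argument above with a net of this subfamily. It shows that w.h.p. at most $\exp((\kappa_d-c')\lambda^\beta)$ maximal cliques lie in no ball of radius $\frac12+\varepsilon$, where $c'>0$. Comparing with the lower bound completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

In this section $m=1$, $\beta=1/3$ and $\alpha\in(1/2,1)$.

### 5.1. The determinant graph

Take a Poisson process on $(\mathbb R^2\setminus\{0\})/\pm$ of intensity $\lambda w$, where $w(p)=\frac{2\alpha}\pi|p|^{2\alpha-2}$. Join $p$ and $q$ when $|\det(p,q)|\le1$. Let $e_\lambda(A)$ be $\mathbb E\log M$ for the graph induced on $A$, and define
$$\kappa'=\kappa'_\gamma=\sup_{A\text{ bounded}}\ \liminf_{\lambda\to\infty}\lambda^{-1/3}e_\lambda(A).\tag{11}$$
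Finiteness is proved in Section 5.2.

A *Radon body* is a symmetric convex body $W$ such that
$$W=\{q:|\det(p,q)|\le1\text{ for all }p\in W\}.$$

**Proposition 6.** We have $\kappa'>0$. For every Radon body $W$ and $\varepsilon>0$ there is $\delta>0$ such that
$$\limsup_{\lambda\to\infty}\lambda^{-1/3}e_\lambda((1+\delta)W)\le\kappa'+\varepsilon.$$

*Proof.* Some two points of $W$ have determinant $1$. After a linear map of determinant $1$, they are $e_1$ and $e_2$, and then $W\subset[-1,1]^2$. The transformed weight $w$ is still positive and continuous away from $0$, and (11) is unchanged.

**Coordinates.** Write $p=(1,x)/s$ with $s>0$, and $q=(-y,-t)$. Then $\det(p,q)\le1$ if and only if $s+t\ge xy$. So on the two open squares $p\in(0,1)^2$ and $q\in(-1,0)\times(0,1)$, adjacency is exactly that of the Legendre graph.

Let $\varphi(x)=\|(1,x)\|_W$, a convex function whose graph corresponds to points of $\partial W$. Identify $(y,t)$ with the line $x\mapsto xy-t$. Because $W$ is a Radon body, this line supports $\varphi$ at $x_0$ if and only if $q\in W$ and $\det(p_0,q)=1$, where $p_0=(1,x_0)/\varphi(x_0)$.

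The right derivative of $\varphi$ is differentiable at almost every $x_0>0$. Call such a point *curved* if $\varphi''(x_0)>0$, and *flat* otherwise.

At a curved point, $W$ has a unique supporting line $\det(\cdot,q_0)=1$ at $p_0$, and this line meets $W$ only in $p_0$. In particular it avoids $\pm e_1$ and $\pm e_2$. It follows that $p_0\in(0,1)^2$ and $|\det(e_i,q_0)|<1$ for $i=1,2$. The equation $\det(p_0,q_0)=1$ then forces both $\det(e_i,q_0)$ to be positive. Thus $p_0$ and $q_0$ lie in the two open squares.

**Windows at a curved point.** Fix a small $\tau>0$. Apply (2) with $s_0=\varphi(x_0)$, $y_0=\varphi'(x_0)$ and $B=\sqrt{\varphi''(x_0)}$. The function $\varphi$ becomes $x'^2/2+o(x'^2)$, with subgradients $x'+o(x')$. The two intensities become $\lambda$ times continuous functions, with values $a,b>0$ at the origin. For $\ell>0$ put
$$I=\{x:|x'|\le\ell\},\qquad J_I=2\ell F(a,b),$$
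$$\mathcal W_I^+=\mathcal W\big((1+\tau)[-\ell,\ell],\ \tau^2\ell^2\big),\qquad\mathcal W_I^-=\mathcal W\big((1-\tau)[-\ell,\ell],\ \tau^2\ell^2/4\big),$$
where the windows are taken in the new coordinates.

For all sufficiently small $\ell$, these windows lie in the two squares, and their intensities are within factors $1\pm\tau$ of $\lambda a$ and $\lambda b$. By monotonicity, (3) and Lemma 4,
$$e_\lambda(\mathcal W_I^+)\le(1+2\tau)^2J_I\lambda^{1/3},\qquad\liminf_{\lambda\to\infty}\lambda^{-1/3}e_\lambda(\mathcal W_I^-)\ge(1-\tau)^2J_I.\tag{12}$$
Taking $W$ to be the unit disc already shows that $\kappa'>0$.

For small $\ell$ the following also hold.

1. For $x\in I$, the point $(x,\varphi(x))$ and all supporting lines at $x$ lie in the interior of $\mathcal W_I^+$.
2. Every upper point of $\mathcal W_I^-$ lies above all supporting lines of $\varphi$ at the endpoints of $I$.
3. Every line in the lower half of $\mathcal W_I^-$ passes below $\varphi$ at both endpoints of $I$. Its slope lies strictly between the subgradients at the left endpoint and those at the right endpoint. Hence it lies below $\varphi$ outside $I$.

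Indeed, for the exact parabola these statements hold with margins at least $\tau^2\ell^2/4$ in height and $\tau\ell$ in position and slope. The errors are $o(\ell^2)$ and $o(\ell)$ respectively.

We claim that if $I$ and $I'$ are disjoint intervals of this kind, then $\mathcal W_I^-$ and $\mathcal W_{I'}^-$ are completely joined. Take an upper point of $\mathcal W_I^-$ and a line of $\mathcal W_{I'}^-$. Suppose $I$ lies to the left of $I'$; the other case is symmetric. Let $T$ be a supporting line at the right endpoint $x_1$ of $I$. By property 3, our line is below $T$ at $x_1$ and has larger slope, so it is below $T$ on $I$. By property 2, our point is above $T$. So the point and the line are adjacent, as claimed.

These windows are also disjoint, by property 3. For any finite disjoint family of such intervals, Lemma 1(b), (11) and (12) therefore give
$$(1-\tau)^2\sum_IJ_I\le\kappa'.\tag{13}$$

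**Covering the boundary.** For an arc of $\partial W$, write $L$ for its length and $\Theta$ for the total turning in its interior. All sufficiently small intervals about a flat point give arcs with $\Theta\le\tau^3L$.

By Vitali's covering theorem, we can choose finitely many disjoint intervals of the curved and flat kinds whose arcs cover the arc from $e_1$ to $e_2$, except for length at most $\tau$. Extend the arc from $e_1$ to $e_2$ by length $\tau$ at each end. The extended arc is divided into curved arcs, flat arcs, and finitely many leftover arcs of total length at most $3\tau$.

By Lemma 1(b), we may replace $(1+\delta)W$ by the shell $(1+\delta)W\setminus(1+\delta)^{-1}W$. Cut the shell radially into pieces over the arcs. For sufficiently small $\delta$ we bound the traces on each piece as follows.

*Curved arcs.* The piece over $I$ and all its non-neighbours lie in $\mathcal W_I^+$. To see this, take $p$ in the piece and $q$ in the shell with $\det(p,q)>1$, choosing the sign of $q$ suitably. As $\delta\to0$, every limit of such pairs consists of a point of the arc and a supporting line at it. Property 1 and compactness prove the assertion. By Lemma 1(c), (12) and (13), the sum of $\mathbb E\log N$ over these pieces is at most $(1+2\tau)^2(1-\tau)^{-2}\kappa'\lambda^{1/3}$.

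*Flat and leftover arcs.* Maximal cliques are cut out by intersections of strips, which are convex. An arc lies in a rectangle of area $L^2\Theta$, so its piece lies in a rectangle whose area tends to $L^2\Theta$ as $\delta\to0$. By Hölder's inequality for the leftover arcs,
$$\sum(L^2\Theta)^{1/3}\le\tau\operatorname{length}(\partial W)+(3\tau)^{2/3}(2\pi)^{1/3}.$$
By Lemma 3, the sum of $\mathbb E\log N$ over these pieces is at most $C_W\tau^{2/3}\lambda^{1/3}$.

*The rest.* Modulo $\pm$, the remaining piece lies over a compact arc in the open second quadrant. Any two points of this arc have $|\det|<1$, since $W\subset[-1,1]^2$. So this piece is a clique for small $\delta$. By Lemma 1(c), the trace on it is determined by the other traces.

Add these bounds and take $\tau$ small. ∎

### 5.2. Transfer to the hyperbolic graph

Let $G=G_{\rm hyp}(n)$, let $o$ be the origin, and put $\lambda=ne^{-\alpha R/2}$. Then
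$$\lambda^{1/3}=e^{-(\gamma-1)C_0/12}\,n^{(3-\gamma)/6}.$$
We must show that $\kappa'<\infty$ and that $\lambda^{-1/3}\log M(G)\to\kappa'$ in probability.

For a point $z$ and a constant $\Delta>0$, let $\mathcal B(z,\Delta)$ be the ball of radius $R/2+\Delta$ about $z$. Let $\mathcal A(z,\Delta)$ be the annulus about $z$ with radii $R/2\pm\Delta$. Points of $\mathcal B\setminus\mathcal A$ are adjacent to all of $\mathcal B$, so $M(G[\mathcal B])=M(G[\mathcal A])$. Constants below may depend on $\Delta,\gamma,C_0$, but not on $z$.

Use polar coordinates $(r,\psi)$ about $z$, with $\psi\in(-\pi,\pi]$ measured from the direction of $o$ (from any direction if $z=o$). Put
$$p=\pm\sqrt{\frac{\sinh r}{\sinh(R/2)}}\ \Big(\cos\frac\psi2,\ \sin\frac\psi2\Big).$$
On $\mathcal A$ we have $|p|^2=(1+o(1))e^{r-R/2}$, and hyperbolic area is $(2+o(1))e^{R/2}\,dp$. The hyperbolic law of cosines becomes
$$\cosh\operatorname{dist}(p,p')=\cosh(r-r')+(\cosh R-1)\det(p,p')^2.$$
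So adjacency implies $|\det|\le1$. Within $\mathcal A$, the converse can fail only when $1-O(n^{-2})\le|\det|\le1$. Also, $\mathcal A$ is a union of $O(1)$ narrow sectors that are cliques, so Lemma 2 applies to all its subsets.

**Intensities.** At distance $\varrho$ from $o$, the vertex intensity per unit area is at most $Cne^{-\alpha R}e^{-(1-\alpha)\varrho}$. With $\zeta=\operatorname{dist}(o,z)$,
$$\cosh\varrho=\cos^2(\psi/2)\cosh(\zeta-r)+\sin^2(\psi/2)\cosh(\zeta+r).$$
Thus $e^\varrho\ge c\psi^2e^{\zeta+R/2}$ on $\mathcal A$. The intensity on $\mathcal A$ in the $p$-plane is therefore at most
$$C\min\big\{n^{2-2\alpha},\ \lambda e^{-(1-\alpha)\zeta}|\psi|^{2\alpha-2}\big\}.\tag{14}$$
For $z=o$, direct substitution shows that it equals $(1+o(1))\lambda w(p)$, uniformly on $\mathcal A$.

By the first bound in (14), the expected number of pairs in $\mathcal A$ on which the two adjacency rules differ is $O(n^{2-4\alpha})=o(1)$. By the second, $\mathcal A$ contains $O(\lambda)$ vertices in expectation, so the error in (1) is $O(\lambda/\sqrt n)=o(1)$. Hence on any subset of $\mathcal A$, Poissonizing and switching to the determinant rule changes $\mathbb E\log M$ by $o(1)$.

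**Lower bound.** In the determinant graph, the disc $|p|\le B$ and the annulus $1/B\le|p|\le B$ have the same $M$. For large $\Delta$, this annulus lies in the image of $\mathcal A(o,\Delta)$. So by (11) and monotonicity, for each $K<\kappa'$ there is $\Delta$ with
$$\liminf\lambda^{-1/3}\,\mathbb E\log M(G[\mathcal A(o,\Delta)])>K.$$
By Lemma 2,
$$\log M(G)\ge K\lambda^{1/3}\quad\text{w.h.p., for every }K<\kappa'.\tag{15}$$

**Localization.** Split $\mathcal A(z,3)$ into the pieces $2^{-j-1}\pi<|\psi|\le2^{-j}\pi$ for $j\ge0$. The $j$th piece lies in a rectangle of area $O(2^{-j})$ in the $p$-plane. Apply Lemma 3 and (14) to the traces on each piece. Since $\alpha>1/2$,
$$\mathbb E\log M(G[\mathcal B(z,3)])\le C\sum_{j\ge0}\big(\lambda e^{-(1-\alpha)\zeta}2^{-j(2\alpha-1)}\big)^{1/3}+o(1)\le Ce^{-(1-\alpha)\zeta/3}\lambda^{1/3}+o(1).\tag{16}$$

Every clique lies in a ball of radius $R/2+2$. Indeed, let $u,v$ realize its diameter $D\le R$, and let $z$ be their midpoint. Every member $x$ satisfies
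$$\cosh\operatorname{dist}(z,x)=\frac{\cosh\operatorname{dist}(u,x)+\cosh\operatorname{dist}(v,x)}{2\cosh(D/2)}\le2\cosh(D/2)\le\cosh(R/2+2).$$
Take a $1$-net of the ball of radius $R$ about $o$, with $O(e^R)=O(n^2)$ points. Every clique lies in $\mathcal B(z,3)$ for some $z$ in the net. By (16), Lemma 2 and a union bound, $\log M(G)=O(\lambda^{1/3})$ w.h.p. Together with (15), this proves $\kappa'<\infty$.

Since $\kappa'>0$, the same argument gives a constant $\zeta_0$ such that, w.h.p., the net balls with $\zeta>\zeta_0$ together contain at most $\exp(\kappa'\lambda^{1/3}/2)$ maximal cliques. All other net balls lie in $\mathcal B(o,\Delta)$, where $\Delta=\zeta_0+3$. It remains to bound $M(G[\mathcal A(o,\Delta)])$.

**Upper bound.** The image of $\mathcal A(o,\Delta)$ lies in a disc of some fixed radius $B\ge1$. A clique of $G$ in this annulus, together with the disc of radius $1/B$, has $|\det|\le1$ on all pairs. By Zorn's lemma it extends to a maximal set with this property. Such a set is a Radon body lying between the discs of radii $1/B$ and $B$.

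These Radon bodies form a compact family, by Blaschke's selection theorem and the continuity of polarity. Given $\varepsilon>0$, there are therefore finitely many sets $(1+\delta_i)W_i$ as in Proposition 6, independent of $n$, such that each body of the family lies in one of them. Hence
$$M(G[\mathcal A(o,\Delta)])\le\sum_iM\big(G[\mathcal A(o,\Delta)\cap(1+\delta_i)W_i]\big).$$
By Proposition 6 and the comparison above, the expected logarithm of each term is at most $(\kappa'+\varepsilon+o(1))\lambda^{1/3}$. Lemma 2 now gives $\log M(G)\le(\kappa'+2\varepsilon)\lambda^{1/3}$ w.h.p. Together with (15), this proves Theorem B. ∎
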